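\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{On the section class Gromov-Witten invariants of $\PP^{2}$-bundles over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
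\maketitle

\begin{abstract}
We give a short proof of Gholampour's formula
$$\tr\left(G^{g-1}U_{1}^{k_{1}}U_{2}^{k_{2}}\right)$$
for the section class equivariant Gromov-Witten partition function of
$\PP(\OO\oplus L_{1}\oplus L_{2})$ over a curve of genus $g$. The proof
uses no relative invariants, degeneration or localization.

We place the vector bundle in an equivariant versal family. Stable maps
with a nonconstant component in a fiber occur only over a locus too small
to affect the invariants. Away from that locus every map factors through a
smooth section, and the problem reduces to a Chern class on the Jacobian.
The same argument gives the value $3^{g}(2\sin\frac{u}{2})^{2g-2}$ for a
Calabi-Yau section class in any $\PP^{2}$-bundle.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $C$ be a smooth connected complex projective curve of genus $g$, let
$E$ be a vector bundle of rank $3$ and degree $k$ on $C$, and let
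$X=\PP(E)$ be the bundle of lines in $E$. Write $F$ for the class of a
fiber and $H=c_{1}(\OO_{X}(1))$.

\begin{defn}
A curve class $\beta$ with $F\cdot\beta=1$ is a \textbf{section class}.
If also $K_{X}\cdot\beta=0$, it is a \textbf{Calabi-Yau section class}.
\end{defn}

For each integer $n$ there is exactly one section class $\beta_{n}$ with
$H\cdot\beta_{n}=n$. A section of $X$ in this class is a line subbundle
$M\subset E$ of degree $-n$. Its normal bundle $M^{-1}\otimes(E/M)$ has
degree $k+3n$. The space $\Mb_{h}(X,\beta_{n})$ of stable maps with
connected domain of genus $h$ has virtual dimension
$$D_{n}=-K_{X}\cdot\beta_{n}=k+3n+2-2g.$$

Suppose that a torus $\TT$, possibly trivial, acts on $E$ by bundle
automorphisms over the identity of $C$. The \textbf{partition function}
in class $\beta_{n}$ is
$$Z_{\beta_{n}}=\sum_{h\geq0}u^{2h-2+D_{n}}
\int_{[\Mb_{h}(X,\beta_{n})]^{\vir}}1,$$
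where the integral is the equivariant pushforward to a point.

The main case is $E=L_{0}\oplus L_{1}\oplus L_{2}$, with $L_{0}=\OO$ and
$\deg L_{i}=k_{i}$, and with $\TT=(\mathbb{C}^{*})^{3}$ scaling the
summands. As in \cite{Gh}, the equivariant parameter $t_{i}$ is the
restriction of $H$ to the $i$th fixed point of a fiber. Thus $L_{i}$ has
weight $-t_{i}$. In this case we set
$$Z(g\,|\,k_{1},k_{2})=\sum_{n\in\mathbb{Z}}Z_{\beta_{n}}.$$
We use the notation
$$\phi=2\sin\frac{u}{2},\qquad w_{i}=\prod_{j\neq i}(t_{i}-t_{j}),\qquad
\Omega=\diag(w_{0},w_{1},w_{2}).$$
Our purpose is to give a simpler proof of the following two theorems of
Gholampour \cite{Gh}.

\begin{thm}\label{thm:matrix}
For all $g\geq0$ and all $k_{1},k_{2}\in\mathbb{Z}$,
$$Z(g\,|\,k_{1},k_{2})=\tr\left(G^{g-1}U_{1}^{k_{1}}U_{2}^{k_{2}}\right),$$
where $G,U_{1},U_{2}$ are the following invertible matrices over
$\mathbb{Q}((u))(t_{0},t_{1},t_{2})$:
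\begin{align*}
G&=\Omega+\phi^{3}\,\Omega^{-1}
\begin{bmatrix}
2(2t_{0}-t_{1}-t_{2})&t_{0}+t_{1}-2t_{2}&t_{0}+t_{2}-2t_{1}\\
t_{0}+t_{1}-2t_{2}&2(2t_{1}-t_{0}-t_{2})&t_{1}+t_{2}-2t_{0}\\
t_{0}+t_{2}-2t_{1}&t_{1}+t_{2}-2t_{0}&2(2t_{2}-t_{0}-t_{1})
\end{bmatrix},\\
U_{1}&=\phi^{-2}\diag(0,w_{1},0)+\phi\,\Omega^{-1}
\begin{bmatrix}
t_{0}-t_{2}&t_{1}-t_{2}&0\\
t_{1}-t_{2}&2t_{1}-t_{0}-t_{2}&t_{1}-t_{0}\\
0&t_{1}-t_{0}&t_{2}-t_{0}
\end{bmatrix},\\
U_{2}&=\phi^{-2}\diag(0,0,w_{2})+\phi\,\Omega^{-1}
\begin{bmatrix}
t_{0}-t_{1}&0&t_{2}-t_{1}\\
0&t_{1}-t_{0}&t_{2}-t_{0}\\
t_{2}-t_{1}&t_{2}-t_{0}&2t_{2}-t_{0}-t_{1}
\end{bmatrix}.
\end{align*}
\end{thm}

\begin{thm}\label{thm:CY}
If $\beta$ is a Calabi-Yau section class in an arbitrary $\PP^{2}$-bundle
over $C$, then its ordinary partition function is
$$Z_{\beta}=3^{g}\left(2\sin\frac{u}{2}\right)^{2g-2}.$$
\end{thm}

\begin{rem}
In the arXiv text of \cite{Gh}, the numerator in the last entry of $G$ is
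printed as $2(2t_{2}+t_{0}-t_{1})$. This is a misprint: it would add
$4t_{0}\phi^{3}/w_{2}$ to $\tr G=Z(2\,|\,0,0)$, which has to be a
polynomial in the $t_{i}$. All other entries above agree with those
printed there.
\end{rem}

The proof in \cite{Gh} follows the method of Bryan and Pandharipande
\cite{BP}. It builds a TQFT from relative invariants and the degeneration
formula, and determines the caps, tubes and pants by relative localization
and gluing relations. It then treats $g=0$ by semisimplicity. We instead
compute each $Z_{\beta_{n}}$ directly, for all $g$ at once. The only
Gromov-Witten integral that we quote is Pandharipande's contribution of
one smooth curve \cite{Pa}. It takes the place of the local curve integrals
that \cite{Gh} quotes from \cite{BP}.

Several of the ideas are known. Reducing threefold invariants to the
contributions of embedded curves is the theme of \cite{Pa} and of the work
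of Ionel and Parker \cite{IP}. Pardon \cite{Par} carries out such a
reduction by transversality in families of complex threefolds, for cycles
whose components have nonnegative anticanonical degree. Nesterov \cite{Ne}
extracts the same sine factor by wall-crossing. Our computation on the
Jacobian is an equivariant form of the classical count of maximal line
subbundles, which is $r^{g}$ in rank $r$; see \cite{Ghi,Ox,OT,LN,Gi}. The
resulting sum over the roots of a polynomial is a formula of
Vafa-Intriligator type \cite{ST,MO}. What we add is the dimension argument
of Section \ref{sec:comparison}, which connects the Gromov-Witten
invariants to this classical computation, including when $D_{n}<0$.

\subsection*{Plan of the paper}
Section \ref{sec:comparison} expresses $Z_{\beta_{n}}$ as an integral over
the Jacobian. Section \ref{sec:calc} evaluates this integral and identifies
$G,U_{1},U_{2}$ as multiplication operators in a cubic algebra. Theorems
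\ref{thm:matrix} and \ref{thm:CY} are deduced in Sections \ref{sec:matrix}
and \ref{sec:CY}. Appendix \ref{app} contains the proof of the one lemma
about virtual classes that we need.

\section{Families of bundles and the comparison theorem}\label{sec:comparison}

In this section $E$ need not split. Chow groups have rational coefficients.
Chow groups and Chern classes of $\TT$-spaces are equivariant, in the
sense of \cite{EG}.

We first recall the contribution of a smooth curve. The space
$\Mb_{h}(C,1)$ of degree one stable maps to $C$ is empty for $h<g$, and has
virtual dimension $2(h-g)$. Let $\pi$ be the projection from its universal
curve and $\mu$ the universal map. For a rank $2$ bundle $N$ on $C$ put
$$a_{h}(N)=\int_{[\Mb_{h}(C,1)]^{\vir}}c_{2(h-g)}(-R\pi_{*}\mu^{*}N).$$
Pandharipande's formula \cite[Theorems 2 and 3, Sections 2.3 and 3]{Pa} is
\begin{equation}\label{eq:P}
\sum_{h\geq g}a_{h}(N)\,u^{2(h-g)}=(\phi/u)^{\deg N}.
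\end{equation}
We may therefore write $a_{h}(d)$ for $a_{h}(N)$, where $d=\deg N$.

\begin{rem}
In \cite{Pa}, $N$ is the normal bundle of an unobstructed curve, so
$d\geq2g-2$ and the integrand is the Euler class of $R^{1}\pi_{*}\mu^{*}N$.
This gives \eqref{eq:P} for every $N$. Indeed, the class of $N$ in $K(C)$
is algebraically equivalent to $2[\OO]+d([\OO(c)]-[\OO])$, where $c\in C$
is a point. By the Whitney formula, $a_{h}(N)$ is then a polynomial in $d$
alone. So is each coefficient on the right of \eqref{eq:P}, and the two
polynomials agree for large $d$.
\end{rem}

Let $J_{n}=\Pic^{n}(C)$. Let $\cP$ be the Poincar\'e bundle on
$J_{n}\times C$, normalized to be trivial on $J_{n}\times\{c\}$, with the
trivial action of $\TT$. We write $\pr$ for any projection that forgets a
factor $C$.

\begin{thm}\label{thm:comparison}
For every integer $n$,
$$Z_{\beta_{n}}=\phi^{\,k+3n}\int_{J_{n}}
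c_{g-D_{n}}\bigl(-R\pr_{*}(E\otimes\cP)\bigr).$$
\end{thm}

We will compare the two sides over the following family.

\begin{lem}\label{lem:family}
There are a smooth quasi-projective $\TT$-variety $S$, a fixed point
$o\in S$, and an equivariant vector bundle $\cE=(E_{s})_{s\in S}$ on
$S\times C$, such that $E_{o}=E$ equivariantly and the Kodaira-Spencer map
$T_{s}S\to\Ext^{1}(E_{s},E_{s})$ is surjective for every $s$.
\end{lem}

\begin{proof}
Let $E'=E(\Delta)$, for an effective divisor $\Delta$ so large that
$\Ext^{1}(E,E')=0$. Consider the Quot scheme of subsheaves $E_{s}\subset E'$
of rank $3$ and degree $k$ \cite[Section 2.2]{HL}. These subsheaves are
locally free. The torus acts on the Quot scheme and on the universal
subsheaf, and fixes the point $o=[E\subset E']$.

Since $E'/E_{s}$ is torsion, $\Ext^{1}(E_{s},E'/E_{s})=0$, so the Quot
scheme is smooth. Its Kodaira-Spencer map is the first arrow of the exact
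sequence
$$\Hom(E_{s},E'/E_{s})\to\Ext^{1}(E_{s},E_{s})\to\Ext^{1}(E_{s},E').$$
The last group vanishes on an invariant open set containing $o$. Take for
$S$ the connected component of $o$ in this set.
\end{proof}

Let $Y_{m}$ be the scheme of pairs $(s,M)$, where $s\in S$ and
$M\subset E_{s}$ is a line subbundle of degree $-m$. It can be described
by equations. Choose an effective divisor $\Gamma$ on $C$ such that
$H^{1}(E_{s}\otimes\Lambda(\Gamma))=0$ for all
$(s,\Lambda)\in S\times J_{m}$. Restriction to $\Gamma$ gives a map of
equivariant vector bundles on $S\times J_{m}$,
$$V_{0}=\pr_{*}\bigl(\cE\otimes\cP(\Gamma)\bigr)\longrightarrow
V_{1}=\pr_{*}\bigl(\cE\otimes\cP(\Gamma)|_{\Gamma}\bigr),$$
which represents $R\pr_{*}(\cE\otimes\cP)$ after any base change. By
Riemann-Roch the ranks $r_{0},r_{1}$ of these bundles satisfy
\begin{equation}\label{eq:ranks}
r_{0}-r_{1}=k+3m+3-3g=D_{m}+1-g.
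\end{equation}
On $\PP(V_{0})$, the composite $\OO(-1)\to V_{0}\to V_{1}$ is a section of
$V_{1}(1)$. Its zero scheme $Q_{m}$ parametrizes nonzero maps
$\Lambda^{-1}\to E_{s}$ up to scale, and is proper over $S$. The scheme
$Y_{m}$ is the open part of $Q_{m}$ where the map vanishes nowhere on $C$.

\begin{lem}\label{lem:sections}
If $Y_{m}$ is nonempty, it is smooth of pure dimension $\dim S+D_{m}$.
\end{lem}

\begin{proof}
Every component has dimension at least
$\dim\PP(V_{0})-r_{1}=\dim S+D_{m}$. At a point $y=(s,M)$, put
$N=M^{-1}\otimes(E_{s}/M)$. The deformation sequence of a subbundle is
$$0\to H^{0}(N)\to T_{y}Y_{m}\to T_{s}S\to H^{1}(N).$$
The last arrow is the Kodaira-Spencer map followed by the map on $H^{1}$
induced by the surjection $E_{s}^{\vee}\otimes E_{s}\to N$. Both are
surjective, the second because $C$ is a curve. Hence
$\dim T_{y}Y_{m}=\dim S+\chi(N)=\dim S+D_{m}$.
\end{proof}

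Now fix $n$, write $D=D_{n}$, and take $m=n$ in the definition of
$V_{0}$ and $V_{1}$. Let $W\subset S$ be the set of $s$ for which $E_{s}$
has a line subbundle of degree greater than $-n$. It is the image of
$Q_{n-1}$, so it is closed and invariant. It is also the union of the
images of the $Y_{m}$ with $m<n$. Only finitely many of these are nonempty,
since every $E_{s}$ is a subsheaf of the fixed bundle $E'$. By Lemma
\ref{lem:sections},
\begin{equation}\label{eq:W}
\dim W\leq\dim S+D-3.
\end{equation}

Let $S^{\circ}=S\setminus W$ and $Y=Y_{n}|_{S^{\circ}}$. Over $S^{\circ}$
we have $Q_{n}=Y_{n}$, because a map $\Lambda^{-1}\to E_{s}$ with a zero
would saturate to a subbundle of degree greater than $-n$. So
$p\colon Y\to S^{\circ}$ is proper, and $Y$ is a zero scheme of the
expected codimension, with class $c_{r_{1}}(V_{1}(1))$. The pushforward of
this class along $\PP(V_{0})\to S\times J_{n}$ is
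$$\sum_{j\geq0}c_{r_{1}-r_{0}+1-j}(V_{1})\,c_{j}(-V_{0})
=c_{g-D}(V_{1}-V_{0}),$$
by the projective bundle formula and \eqref{eq:ranks}. Integrating along
$J_{n}$, we obtain
\begin{equation}\label{eq:porteous}
p_{*}[Y]=\gamma|_{S^{\circ}},\quad\text{where}\quad
\gamma=\int_{J_{n}}c_{g-D}\bigl(-R\pr_{*}(\cE\otimes\cP)\bigr)
\in A^{\TT}_{\dim S+D}(S).
\end{equation}

Finally, let $\rho\colon\cM\to S$ be the space of genus $h$ stable maps of
class $\beta_{n}$ to the fibers of $\cX=\PP(\cE)\to S$. It is proper over
$S$, and has an equivariant virtual class of dimension $\dim S+D$. The
Gysin restriction of this class to the fiber over $o$ is
$[\Mb_{h}(X,\beta_{n})]^{\vir}$; see \cite{Be} and
\cite[Proposition 7.2]{BF}.

\begin{lem}\label{lem:product}
We have $\cM|_{S^{\circ}}\cong Y\times\Mb_{h}(C,1)$, and
$$\bigl(\rho_{*}[\cM]^{\vir}\bigr)|_{S^{\circ}}=a_{h}(k+3n)\,p_{*}[Y].$$
\end{lem}

This is proved in Appendix \ref{app}.

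\begin{proof}[Proof of Theorem \ref{thm:comparison}]
By \eqref{eq:porteous} and Lemma \ref{lem:product}, the classes
$\rho_{*}[\cM]^{\vir}$ and $a_{h}(k+3n)\gamma$ agree on $S^{\circ}$.
Consider the excision sequence
$$A^{\TT}_{\dim S+D}(W)\to A^{\TT}_{\dim S+D}(S)\to
A^{\TT}_{\dim S+D}(S^{\circ})\to0.$$
The equivariant Chow groups of a scheme vanish above its dimension, so the
first group is zero by \eqref{eq:W}. The two classes therefore agree on all
of $S$. We can now restrict them to $o$, even if $o$ lies in $W$. This gives
$$\int_{[\Mb_{h}(X,\beta_{n})]^{\vir}}1=
a_{h}(k+3n)\int_{J_{n}}c_{g-D}\bigl(-R\pr_{*}(E\otimes\cP)\bigr).$$
Multiply by $u^{2h-2+D}=u^{2(h-g)}u^{k+3n}$ and sum over $h$, using
\eqref{eq:P}.
\end{proof}

\section{Calculations}\label{sec:calc}

Let $R=\mathbb{Q}((u))(t_{0},t_{1},t_{2})$, and put
$$P(x)=(x-t_{0})(x-t_{1})(x-t_{2}),\qquad q=\phi^{3}.$$
For a rational function of $x$, the symbol $[x^{-1}]$ denotes the
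coefficient of $x^{-1}$ in its expansion at infinity. This coefficient is
the sum of the residues at the finite poles.

\subsection{Calculations via Riemann-Roch}

Let $\theta$ be the theta class on $J_{n}$. For a bundle $B$ of rank $r$ on
$C$, the standard Grothendieck-Riemann-Roch computation
\cite[Chapter VIII, Section 2]{ACGH} gives
$$\ch R\pr_{*}(B\otimes\cP)=\deg B+r(n+1-g)-r\theta$$
in ordinary rational cohomology. From this and Poincar\'e's formula we have
\begin{equation}\label{eq:GRR}
c\bigl(-R\pr_{*}(B\otimes\cP)\bigr)=\exp(r\theta),\qquad
\int_{J_{n}}\theta^{g}=g!.
\end{equation}

\begin{lem}\label{lem:residue}
For $E=\OO\oplus L_{1}\oplus L_{2}$ and every integer $n$,
$$Z_{\beta_{n}}=\phi^{\,k_{1}+k_{2}+3n}\;[x^{-1}]\,
\frac{P'(x)^{g}}{P(x)^{n+1}(x-t_{1})^{k_{1}}(x-t_{2})^{k_{2}}}.$$
\end{lem}

\begin{proof}
For a virtual bundle $V$ of rank $r$, set
$e_{x}(V)=\sum_{j\geq0}c_{j}(V)x^{r-j}$. This series is multiplicative in
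$V$, and tensoring $V$ with a character of weight $-t$ replaces $x$ by
$x-t$.

Take $V=-R\pr_{*}(E\otimes\cP)$. Its rank is $g-1-D_{n}$ by
\eqref{eq:ranks}, so $c_{g-D_{n}}(V)$ is the coefficient of $x^{-1}$ in
$e_{x}(V)$. Applying \eqref{eq:GRR} to each $L_{i}$ gives
\begin{align*}
e_{x}(V)&=\prod_{i=0}^{2}(x-t_{i})^{g-1-n-k_{i}}
\exp\left(\frac{\theta}{x-t_{i}}\right)\\
&=\frac{P^{\,g-1-n}}{(x-t_{1})^{k_{1}}(x-t_{2})^{k_{2}}}\,
\exp\left(\theta P'/P\right).
\end{align*}
The integral of the last factor over $J_{n}$ is $(P'/P)^{g}$. The lemma now
follows from Theorem \ref{thm:comparison}.
\end{proof}

\subsection{Calculations in a cubic algebra}

Let $A=R[x]/(P-q)$. The discriminant of $P-q$ is nonzero, since it
specializes to $-27q^{2}$ at $t_{0}=t_{1}=t_{2}=0$. So $P-q$ has three
distinct roots, and $P'$ is a unit of $A$. Each $x-t_{i}$ is also a unit,
as their product is $q$.

\begin{lem}\label{lem:matrices}
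In the basis $P_{i}=P/(x-t_{i})$, $i=0,1,2$, of $A$, the matrices of
multiplication by
$$P'(x),\qquad\frac{\phi}{x-t_{1}},\qquad\frac{\phi}{x-t_{2}}$$
are $G$, $U_{1}$ and $U_{2}$, respectively.
\end{lem}

\begin{proof}
Let $\tau=t_{0}+t_{1}+t_{2}$. We have the polynomial identity
$$P_{a}P_{j}=\delta_{aj}w_{a}P_{a}+(x+t_{a}+t_{j}-\tau)P.$$
For $a\neq j$ it is immediate. For $a=j$ it follows from
$P_{a}-w_{a}=(x-t_{a})(x+2t_{a}-\tau)$.

By Lagrange interpolation, a polynomial $v$ of degree at most $2$ equals
$\sum_{i}v(t_{i})P_{i}/w_{i}$. Since $P=q$ in $A$, multiplication by
$P_{a}$ has the entry
$$\delta_{ia}\delta_{ja}w_{a}+\frac{q\,(t_{i}+t_{j}+t_{a}-\tau)}{w_{i}}$$
in row $i$ and column $j$. Now $\phi/(x-t_{a})=\phi^{-2}P_{a}$ in $A$,
which gives $U_{1}$ and $U_{2}$. Multiplication by $P'=P_{0}+P_{1}+P_{2}$
has entries $\delta_{ij}w_{i}+q(3t_{i}+3t_{j}-2\tau)/w_{i}$, and these are
the entries of $G$.
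\end{proof}

\section{Proof of Theorem \ref{thm:matrix}}\label{sec:matrix}

Consider the rational function
$$\Psi(x)=P'(x)^{g-1}\left(\frac{\phi}{x-t_{1}}\right)^{k_{1}}
\left(\frac{\phi}{x-t_{2}}\right)^{k_{2}}.$$
Choose an integer $m\geq\max(0,k_{1},k_{2})$. Then $\Phi=(P/q)^{m}P'\Psi$
is a polynomial in $x$, also when $g=0$. Lemma \ref{lem:residue} reads
$$Z_{\beta_{n}}=[x^{-1}]\,\frac{q^{n+m}\,\Phi}{P^{\,n+m+1}}.$$
This is zero for $n<-m$, where the function is a polynomial, and for large
$n$, by degree. Summing the geometric series in $R((x^{-1}))$ and taking
residues at the three simple roots of $P-q$, we find
$$Z(g\,|\,k_{1},k_{2})=[x^{-1}]\,\frac{\Phi}{P-q}
=\sum_{P(\lambda)=q}\frac{\Phi(\lambda)}{P'(\lambda)}
=\sum_{P(\lambda)=q}\Psi(\lambda).$$
The last sum is the trace of multiplication by $\Psi$ on $A$. By Lemma
\ref{lem:matrices}, the matrices $G,U_{1},U_{2}$ are invertible and this
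trace is $\tr(G^{g-1}U_{1}^{k_{1}}U_{2}^{k_{2}})$. \qed

\section{Proof of Theorem \ref{thm:CY}}\label{sec:CY}

The Brauer group of $C$ vanishes by Tsen's theorem, so every
$\PP^{2}$-bundle over $C$ is $\PP(E)$ for some vector bundle $E$. If
$\beta=\beta_{n}$ is Calabi-Yau, then $D_{n}=0$ and $k+3n=2g-2$. Theorem
\ref{thm:comparison} for the trivial torus, together with \eqref{eq:GRR},
gives
$$Z_{\beta}=\phi^{2g-2}\int_{J_{n}}\frac{(3\theta)^{g}}{g!}
=3^{g}\phi^{2g-2},$$
as claimed. \qed

\appendix
\section{Proof of Lemma \ref{lem:product}}\label{app}

Write $\Mb=\Mb_{h}(C,1)$ and $\cM^{\circ}=\cM|_{S^{\circ}}$. Composing a
degree one map to $C$ with a section defines an equivariant morphism
\begin{equation}\label{eq:compose}
Y\times\Mb\to\cM^{\circ},\qquad(\sigma,\mu)\mapsto\sigma\circ\mu.
\end{equation}

\medskip\noindent\textbf{The morphism \eqref{eq:compose} is an isomorphism.}
Let $\psi\colon\Sigma\to\PP(E_{s})$ be a point of $\cM^{\circ}$, and let
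$\mu\colon\Sigma\to C$ be its projection. Since $\mu$ has degree one, it
maps one component isomorphically onto $C$ and contracts the rest. On that
component $\psi$ is a section $\sigma$, of some class $\beta_{m}$. As $H$
is ample on the fibers, $m\leq n$, with equality exactly when $\psi$
contracts all the other components. But $s\notin W$, so $m=n$. Hence
$\psi=\sigma\circ\mu$ and $\mu$ is stable. Also
$\mu_{*}\OO_{\Sigma}=\OO_{C}$, because $\Sigma$ consists of $C$ with
connected reduced proper curves attached at points.

Both sides of \eqref{eq:compose} are Deligne-Mumford stacks of finite type
over $\mathbb{C}$. So it remains to show that this factorization extends
uniquely to any deformation $\psi_{B}\colon\Sigma_{B}\to\cX_{B}$ over a
local Artinian scheme $B\to S^{\circ}$. We claim that
$$\OO_{B\times C}\to\mu_{B*}\OO_{\Sigma_{B}}$$
is an isomorphism. Let $B'\subset B$ be defined by an ideal of length one.
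By flatness, the sequence
$$0\to\mu_{*}\OO_{\Sigma}\to\mu_{B*}\OO_{\Sigma_{B}}\to
\mu_{B'*}\OO_{\Sigma_{B'}}$$
is exact. Compare it with
$0\to\OO_{C}\to\OO_{B\times C}\to\OO_{B'\times C}\to0$. The outer maps are
isomorphisms by induction on the length of $B$, so the middle one is too.
Thus the continuous map $\sigma$ and the homomorphism
$$\OO_{\cX_{B}}\to\psi_{B*}\OO_{\Sigma_{B}}=\sigma_{*}\OO_{B\times C}$$
define the unique morphism $\sigma_{B}\colon B\times C\to\cX_{B}$ with
$\psi_{B}=\sigma_{B}\circ\mu_{B}$. It is a section because $\psi_{B}$
lifts $\mu_{B}$.

\medskip\noindent\textbf{The virtual class.}
Let $\cN$ be the bundle on $Y\times C$ formed by the normal bundles of the
sections, and let $\mathfrak{M}_{h}$ be the stack of prestable curves.
Consider
$$\cM^{\circ}=Y\times\Mb\xrightarrow{\ j=p\times\mathrm{id}\ }
S^{\circ}\times\Mb\longrightarrow S^{\circ}\times\mathfrak{M}_{h}.$$
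The first arrow, the second arrow and their composite carry the usual
obstruction theories for spaces of maps. These are dual to
$$R\pi_{*}\psi^{*}T_{\cX/(S\times C)}=R\pi_{*}\mu^{*}\cN,\qquad
R\pi_{*}\mu^{*}T_{C},\qquad R\pi_{*}\psi^{*}T_{\cX/S},$$
respectively. The exact sequence
$0\to T_{\cX/(S\times C)}\to T_{\cX/S}\to T_{C}\to0$ makes them a compatible
triple. For a compatible triple, the virtual pullback along the composite
is the composite of the virtual pullbacks \cite[Theorem 4.8]{Ma}. So
$[\cM^{\circ}]^{\vir}$ is the virtual pullback of
$[S^{\circ}]\times[\Mb]^{\vir}$ along $j$.

Since $Y$ and $S^{\circ}$ are smooth, the relative intrinsic normal cone of
$j$ is the vector bundle stack $[p^{*}T_{S}/T_{Y}]$. The obstruction theory
embeds it in $h^{1}/h^{0}(R\pi_{*}\mu^{*}\cN)$. The quotient is a vector
bundle $\mathrm{Ob}$, whose class in $K$-theory is
$$T_{Y}-p^{*}T_{S}-R\pi_{*}\mu^{*}\cN$$
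and whose rank is $D-(k+3n+2-2h)=2(h-g)$. Intersecting with the zero
section therefore gives
$$[\cM^{\circ}]^{\vir}=c_{2(h-g)}(\mathrm{Ob})\cap
\bigl([Y]\times[\Mb]^{\vir}\bigr).$$

\medskip\noindent\textbf{The pushforward.}
The image of this class in $Y$ lies in $A^{\TT}_{\dim Y}(Y)$, so it is a
rational combination of the components of $Y$. To find the coefficient of a
component, we may forget the torus action and restrict to a point $y$ on
it. The bundles $T_{Y}$ and $p^{*}T_{S}$ are trivial on $\{y\}\times\Mb$.
Hence the coefficient is
$$\int_{[\Mb]^{\vir}}c_{2(h-g)}(-R\pi_{*}\mu^{*}\cN_{y})=a_{h}(k+3n),$$
the same for every component. Applying $p_{*}$ proves the lemma. \qed

\end{document}
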